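# The speed of tumour invasion through a degradable matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the tumour invasion model of Colson, Sánchez-Garduño, Byrne, Maini and Lorenzi, which has no comparison principle. We give an exact variational formula for the minimal wave speed $c^*$, and prove that every localised tumour, in any dimension, spreads at least at speed $c^*$. On a parameter range strictly larger than the conjectured one, $c^*$ is the linear speed and is the exact spreading speed. Whenever $c^*$ exceeds the linear speed, the minimal wave is nonlinearly stable. In one dimension the spreading speed is asymptotic to $\sqrt{\kappa/|\ln(1-\bar M)|}$ as the matrix density $\bar M$ tends to 1, and at $\bar M=1$ solutions of finite dissipation do not invade at all.

## 1. Introduction

The model of [1] for the tumour density $N$ and matrix density $M$ is
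$$N_t=\nabla\cdot((1-M)\nabla N)+f(N),\qquad M_t=-\kappa MN,\qquad f(n)=n(1-n),\tag{1}$$
with $x\in\mathbb R^d$ and $\kappa>0$. Let $\bar M$ be the density of the intact matrix. Unless stated otherwise, $0\le\bar M<1$. Put
$$\varepsilon=1-\bar M,\qquad D(u)=1-\bar Me^{-\kappa u},\qquad U=\int_0^tN\,ds,\qquad a=1-M .$$

A *wave* is a solution $(\phi,\mathcal M)(x-ct)$, with $c>0$ and $0<\phi<1$, joining $(1,0)$ at $-\infty$ to $(0,\bar M)$ at $+\infty$. Waves are smooth, with $\phi'<0$ and $\phi'(\pm\infty)=0$ [1].

Initial data are *localised* if $0\le N_0\le1$ is nonzero and compactly supported, $0\le M_0\le\bar M$, and $M_0=\bar M$ outside a bounded set. A *solution* is a weak solution with $0\le N\le 1$, $N\in C_tL^2\cap L^2_{t,\rm loc}H^1$ and $M=M_0e^{-\kappa U}$. Thus $a\ge D(U)$, with equality where $M_0=\bar M$. Solutions exist: delay $M$ in the first equation, solve stepwise, and remove the delay using the De Giorgi–Nash estimate. That estimate also makes $N$ uniformly Hölder continuous for $t\ge1$.

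The spreading speeds of a solution are
$$c_-=\sup\{c:(N,M)\to(1,0)\text{ uniformly on }|x|\le ct\},$$
$$c_+=\inf\{c:N\to0\text{ uniformly on }|x|\ge ct\}.$$

### Previous results

Colson et al. [1] proved that waves exist for $c\ge2$ and not for $c<2\sqrt\varepsilon$. They conjectured that the minimal speed is $2\sqrt\varepsilon$ when $\kappa\bar M\le\varepsilon$, and hypothesised that it is larger otherwise. They left open its general characterisation, the stability of the waves, and the speed selected by the PDE.

For $\bar M=1$, waves exist at every positive speed [1]. Gallay and Mascia [2] had shown this for the reduced Gatenby–Gawlinski model, in which $M_t=M(1-M-\kappa N)$. The stability of their fronts is studied in [3], and fast waves of the full Gatenby–Gawlinski model are constructed in [4].

Crossley, Falcó and Baker [5] approach wave speeds in such systems by optimal control, and obtain approximate bounds under weak coupling. Formal and numerical results for a related model appear in [6,7].

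Simulations at $\bar M=1$ show a moving interface [1,6]. Dallaston [8] argued, by matched asymptotics for similarity solutions of a model without reactions, that this motion disappears like $|\ln\varepsilon|^{-1/2}$ as a regularisation of size $\varepsilon$ is removed.

I know of no earlier theorem determining a spreading speed for (1) with $\bar M>0$.

### New results

Call $(w,z)$ *admissible* if $w\ge0$ is nonincreasing and locally Lipschitz on $(0,1)$, $z\ge0$ is continuous on $[0,\infty)$, and
$$0<m(w,z):=\int_0^1w+\int_0^\infty z<\infty .$$
Define
$$h(n)=2\sqrt{-w'(n)\,\inf_{u\ge0}D(u)\big[w(n)f(n)+nz(u)\big]},\qquad 
c^*=\sup_{(w,z)}\frac{\int_0^1h}{m(w,z)}.\tag{2}$$

**Theorem A.** A wave of speed $c$ exists if and only if $c\ge c^*$, and it is unique up to translation. The speed $c^*$ is nondecreasing in $\kappa$ and nonincreasing in $\bar M$.

**Theorem B.** Every solution with localised data satisfies the following.

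1. In every dimension, $\;c^*\le c_-\le c_+\le\min\{2,\max(2\sqrt\varepsilon,\sqrt{3\kappa\bar M})\}$.
2. If $\kappa\bar M\le\frac43\varepsilon$, then $c_-=c_+=c^*=2\sqrt{1-\bar M}$.
3. For fixed $\bar M$, all three speeds tend to $2$ as $\kappa\to\infty$.
4. If $d=1$, then $c_+\le C_0c^*$ with an absolute constant $C_0$. Moreover, for fixed $\kappa$ and uniformly in the data,
$$c^*,\ c_-,\ c_+\ \sim\ \sqrt{\frac{\kappa}{|\ln(1-\bar M)|}}\qquad\text{as }\bar M\uparrow1 .$$

Part 2 proves the minimal-speed conjecture of [1] and extends it to the Cauchy problem. It also disproves the hypothesis that the transition occurs at $\kappa\bar M=\varepsilon$. By parts 3 and 4, the *pushed* regime $c^*>2\sqrt\varepsilon$ does occur.

**Theorem C.** Let $d=1$ and $c^*>2\sqrt\varepsilon$, and let $\Phi=(\phi,\mathcal M)$ be the wave of speed $c^*$. Let $\mu_-<\mu_+$ solve $\varepsilon\mu^2-c^*\mu+1=0$. Fix $\beta\in(\frac{\mu_-+\mu_+}2,\mu_+)$ and put
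$$\omega=(1+e^{2\beta\xi})^{1/2},\qquad\|g\|=\|\omega g\|_{L^2},\qquad\|g\|_1=\|g\|+\|g'\|.$$
If $\|(N_0,M_0)-\Phi\|_1$ is small enough, then the solution is global, and for some $x_\infty\in\mathbb R$ and $\nu>0$,
$$\|(N,M)(\cdot+c^*t+x_\infty,t)-\Phi\|_1\le Ce^{-\nu t}.$$
This neighbourhood of $\Phi$ contains data equal to $(0,\bar M)$ for all large $x$.

The last theorem includes the degenerate case $\varepsilon=0$.

**Theorem D.** Let $\varepsilon,\lambda\ge0$. Let $0\le N\in C([0,T];L^1(0,\infty))$ satisfy $N(\cdot,0)=0$ and $N_t+J_x=G$ in distributions on $x>0$, with $J,G\in L^1$ and $G\le\lambda N$. Suppose that for some function $a$,
$$0\le a\le\varepsilon+\kappa U,\qquad \int_0^T\!\!\int_0^\infty\frac{J^2}{aN}\le S<\infty\qquad(0/0:=0).$$
Then for every $\ell>0$,
$$\int_\ell^\infty N(x,T)\,dx\le C(\ell,T,\kappa,\lambda,S)\,\varepsilon .$$

For $J=-aN_x$, the double integral is the entropy dissipation $\iint aN_x^2/N$. Hence a solution of finite dissipation never enters a half-line on which $(N_0,M_0)=(0,1)$. This applies to (1), to the reduced Gatenby–Gawlinski model, and to the models of [6,7,8], since all satisfy $a_t\le\kappa N$. It proves Dallaston's prediction in this class of solutions.

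**What is not proved.** When $\kappa\bar M>\frac43\varepsilon$, I do not prove $c_+=c^*$ for arbitrary localised data. In that range the results are the lower bound $c^*$, the upper bounds and asymptotics of Theorem B, and exact selection near a pushed wave.

**Method.** For $\bar M=0$, formula (2) is the variational principle of Benguria and Depassier [9]. Integral lower bounds on propagation rates go back to [10], and multipliers for the matrix equation appear in [5]. The main new point is Lemma 2: the multiplier $z$ makes the travelling profile a *global* minimiser in $u$. The resulting pointwise inequality can then be applied to arbitrary time-dependent solutions.

## 2. Waves: proof of Theorem A

Along a wave use the variable $u=c^{-1}\int_\xi^\infty\phi$. Then $1-\mathcal M=D(u)$, and $n=\phi$, $j=-D\phi'$ satisfy
$$D(u)\,n\,n_u=cj,\qquad j_u=cn_u-c(1-n).\tag{3}$$
A *$c$-profile* is a solution of (3) on $(0,\infty)$ with $0<n<1$, $j>0$, $n(0+)=0$ and $(n,j)(\infty)=(1,0)$. It satisfies
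$$j=j_0+cn-c\int_0^u(1-n),\qquad j_0:=j(0+)\ge0.$$

Waves correspond exactly to profiles with $j_0=0$. Indeed, $j_0=0$ gives $j\le cn$ and hence $n\le c^2u/\varepsilon$. So $\xi=-c\int du/n$ ranges over all of $\mathbb R$.

Now take $n$ as the independent variable and write $\hat D(n)=D(u(n))$. Then
$$j'=c-\hat Df/j,\qquad u'=\hat Dn/(cj).\tag{4}$$
Any positive solution with $j(1-)=0$ satisfies
$$\delta_cf(n)\le j\le1-n,\qquad\delta_c:=\varepsilon/(1+c).\tag{5}$$
The upper bound follows by integrating $(j^2)'\ge-2(1-n)$. For the lower bound, wherever $j<\delta_cf$ we have $j'<-1\le\delta_cf'$. A negative value of $j-\delta_cf$ would therefore contradict $j(1-)=0$.

**Lemma 1.** For every $c>0$ there is a $c$-profile. At most one has $j_0=0$.

*Proof.* Solve (3) with $n(0)=\eta\in(0,1)$ and $j(0)=s>0$. The solution can leave $\{n<1,\ j>0\}$ through $j=0$ or through $n=1$. Since $(1,0)$ is an equilibrium, both exits are transversal, so each occurs for an open set of $s$.

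The first exit occurs for small $s$, because $j_u(0)<0$ when $s=0$. The second occurs for $s>1$, because then $j^2\ge s^2-1$. Hence some solution never exits.

For this solution $c\int_0^u(1-n)\le s+c$. So $n\to1$, and $j$ has a limit, which must be $0$. By (3) and (5),
$$1-e^{-c\delta_cu}\le n(u)\le(\eta^2+2cu/\varepsilon)^{1/2}.\tag{6}$$
Let $\eta\to0$. By Arzelà–Ascoli a subsequence converges to a solution satisfying (5) and (6) with $\eta=0$. This solution cannot reach the equilibrium, so it is a profile.

Suppose two different profiles have $j_0=0$. Put $F_i=c\int_0^u(1-n_i)$, so that $F_i(\infty)=c$ and $(n_i)_u=c(c-F_i/n_i)/D$. Then $n_1=n_2$ at some $u_0>0$. By ODE uniqueness we may assume $F_1(u_0)<F_2(u_0)$.

Just after $u_0$ we have $n_1>n_2$, and $F_2-F_1$ increases while this holds. At a next meeting point we would have $(n_1-n_2)_u>0$, which is impossible. So $F_2-F_1$ increases forever, contradicting $F_i(\infty)=c$. ∎

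For an admissible pair, the arithmetic–geometric mean inequality gives
$$-w'(n)D(u)p^2+w(n)f(n)+nz(u)\ \ge\ h(n)\,p\qquad(u,p\ge0).\tag{7}$$
Along a profile, take $p=j/\hat D$ and use (4):
$$h\le-w'j+\frac{\hat D\,(wf+nz(u))}{j}=-(wj)'+c\,\big(w+z(u)u'\big).\tag{8}$$
If $j_0=0$, then $w(n)j(n)\le c\int_0^nw\to0$ as $n\to0$. Integrating (8) gives $\int h\le c\,m(w,z)$. Thus **every wave has $c\ge c^*$.**

**Lemma 2.** Suppose a $c$-profile has $j_0>0$. Then there are $n_1<1$ and an admissible pair, with $w$ Lipschitz on $[0,1]$, $w(1)=0$ and $z$ compactly supported, such that
$$\int_0^{n_1}h>c\,m(w,z).$$

*Proof.* Choose $n_1\in(0,1)$ with $(1+c)(1-n_1)<j_0$. On $[0,n_1]$ solve the linear system
$$w'=-\frac{n\gamma}{j^2},\qquad\gamma'=\hat D\alpha',\qquad\text{where }\alpha:=(1-n)w,\tag{9}$$
with $w(n_1)=1$ and $\gamma(n_1)=\hat D(n_1)\alpha(n_1)$. Going backwards from $n_1$, as long as $\gamma>0$ we have $w'\le0$, $w\ge1$, $\alpha'<0$ and $\gamma'<0$. So these inequalities hold throughout.

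Define $z(u(n))=\gamma/\hat D-\alpha$. This vanishes at $n_1$ and has $n$-derivative $-\gamma\hat D'/\hat D^2\le0$, so $z\ge0$. Extend $z$ by zero for $u\ge u(n_1)$, and set $w=(1-n)/(1-n_1)$ on $[n_1,1]$.

For $n,s\in[0,n_1]$,
$$\hat D(s)\big[\alpha(n)+z(u(s))\big]-\gamma(n)=\int_s^n\big(\hat D(s)-\hat D(r)\big)\alpha'(r)\,dr\ \ge0,$$
because $\hat D$ is nondecreasing and $\alpha'<0$. For $u\ge u(n_1)$, the quantity $D(u)[\alpha(n)+z(u)]$ is nondecreasing in $u$. So for $n\le n_1$ the infimum in (2) equals $n\gamma(n)$ and is attained at $u(n)$.

Hence $h=2n\gamma/j$, and (8) is an equality on $[0,n_1]$. Integrating it and using (5),
$$\int_0^{n_1}h=w(0)j_0-j(n_1)+c\Big(m(w,z)-\int_{n_1}^1w\Big)\ge c\,m(w,z)+j_0-(1+c)(1-n_1).\qquad∎$$

If $c\ge c^*$, Lemma 2 forces the profile of Lemma 1 to have $j_0=0$, so it is a wave. The monotonicity of $c^*$ follows from that of $D$ in $\kappa$ and $\bar M$. This proves Theorem A. ∎

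**Lemma 3.** We have $c^*\ge2\sqrt\varepsilon$ and $\liminf_{\kappa\to\infty}c^*\ge2$. Moreover, with
$$k=\int_0^1\frac{du}{D(u)}=1+\frac1\kappa\ln\frac{D(1)}\varepsilon,$$
we have
$$c^*\ge k^{-1/2}\Big(1-\tfrac12(kD(1))^{-1/2}\Big)\ge\tfrac12k^{-1/2}.\tag{10}$$

*Proof.* For $0<\tau<1$, the function $w=((1-n)/n)^\tau$ satisfies $-w'f=\tau w$. With $z=0$ this gives $c^*\ge2\sqrt{\tau\varepsilon}$. Let $\tau\to1$.

Next use $w_K=\min(w,K)$ and $z=K(1/D-1)$. Then $D(w_Kf+nz)\ge w_Kf$, while $\int z=K|\ln\varepsilon|/\kappa$. Let $\kappa\to\infty$, then $K\to\infty$, then $\tau\to1$.

Finally take $w=k\ln(1/n)$ and $z=(1/D-1/D(1))_+$, so that $m(w,z)\le2k$. With $\alpha=(1-n)w\ge k(1-n)^2$ we have $D(\alpha+z)\ge\min(1,D(1)\alpha)$. Therefore
$$h\ge2\sqrt k\,\min\big(1,\sqrt{kD(1)}\,(1-n)\big).$$
Since $kD(1)\ge1$, integration gives (10). ∎

## 3. Every tumour spreads at least at speed $c^*$

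We use Aronson's theorem [11]: for measurable $a\in[\varepsilon,1]$, the fundamental solution of $p_t=\nabla\cdot(a\nabla p)$ has two-sided Gaussian bounds, with constants depending only on $d$ and $\varepsilon$. Once $a$ is regarded as a given coefficient, the scalar equation for $N$ has a comparison principle.

**Lemma 4.** $N\to1$ locally uniformly as $t\to\infty$.

*Proof.* Let $p$ solve the linear equation with $p(0)=N_0$. Then $(t+d)^{d/2}p$ is bounded above, and it is bounded away from zero on $\{|x|\le\sqrt t,\ t\ge1\}$. A small multiple of it is at most $\frac12$, starts below $N_0$, and is a subsolution. So $N\ge\delta_0>0$ on that set.

Let $p_s$ solve the linear equation from $1_{\{|x|\le\sqrt s\}}$ at time $s\ge1$. Let $\vartheta'=f(\vartheta)$ with $\vartheta(0)=\delta_0$. Since $p_s\le1$, the product $\vartheta(t-s)p_s$ is a subsolution, so $N(s+T)\ge\vartheta(T)p_s(s+T)$. By the Gaussian upper bound, $p_s(s+T)\to1$ locally uniformly as $s\to\infty$. Now let $T\to\infty$. ∎

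**Proof that $c_-\ge c^*$.** Fix $0<c<c^*$. There is no wave of speed $c$, so Lemmas 1 and 2 provide $w,z,n_1$. For $\eta>0$ put
$$w_\eta=w+\eta(1-n),\qquad z_\eta=z+\eta e^{-u},\qquad H(n)=\int_n^1h\,1_{[0,n_1]},$$
$$\rho=\int_N^1w_\eta+\int_U^\infty z_\eta,\qquad \Gamma=(1-N)^2+e^{-U}.$$
Then $\rho\le\rho_0:=m(w,z)+\frac32\eta$. By Lemma 2 we can fix $\eta>0$ and $n_0>0$ with $H(n_0)>c\rho_0$. Also
$$w_\eta(n)\le C(1-n),\qquad H(n)\le C(1-n)^2,\qquad \tfrac\eta2\Gamma\le\rho\le C\Gamma .$$
The constants below do not depend on the small number $\nu>0$.

With $E=e^{-\nu|x|}$, the equation gives
$$\frac d{dt}\int E\rho=\int a\,w_\eta(N)\nabla N\cdot\nabla E-\int E\big[-w_\eta'a|\nabla N|^2+w_\eta f+Nz_\eta(U)\big].$$
By (7) and $a\ge D(U)$, the bracket is at least
$$|\nabla H(N)|+\eta a|\nabla N|^2+\eta N\Gamma.$$
The first integral is at most $\int E(\eta a|\nabla N|^2+C\nu^2\Gamma)$.

By Lemma 4, for large $t$ we have $H(N)=0$ on $|x|\le d/\nu^2$. Hence
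$$\int E|\nabla H(N)|\ge\int E\,\frac x{|x|}\cdot\nabla H(N)=\int E\Big(\nu-\frac{d-1}{|x|}\Big)H(N)\ge(\nu-\nu^2)\int EH(N).$$
Combining these estimates,
$$\frac d{dt}\int E\rho\le-\int E\big[\nu H(N)+(\eta N-C\nu^2)\Gamma\big].$$

Where $N\le n_0$, the bracket is at least $\nu H(n_0)-2C\nu^2$. Where $N\ge n_0$, it is at least $(\eta n_0-C\nu^2)\Gamma$. For small $\nu$, both quantities are at least $\nu c\rho$. Therefore $\int E\rho=O(e^{-\nu ct})$.

For $c'<c$ this gives $\int_{|x|\le c't+1}(1-N)^2\to0$. By Hölder continuity, $N\to1$ uniformly on $|x|\le c't$. Consequently $U\to\infty$ and $M\to0$ uniformly on $|x|\le c''t$ for every $c''<c'$. ∎

## 4. Upper bounds: end of the proof of Theorem B

All weighted integrals below converge, by the Gaussian bound $N\le e^tp$ and the local energy estimate.

### 4.1. All dimensions

For a unit vector $e$, let $E=e^{2\mu x\cdot e-4t}$. Completing a square gives
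$$\frac d{dt}\int\frac{EN^2}2\le\int EN^2(\mu^2a-1-N).\tag{11}$$
For $\mu=1$ the right side is nonpositive.

Now take $\mu^{-2}=\max(\varepsilon,\frac34\kappa\bar M)$ and $V=\frac43U$. Outside a fixed bounded set, $a\le\varepsilon+\kappa\bar MU$, so $\mu^2a-1\le V$. Since $\partial_t(EV^3/4)=E(V^2N-V^3)$,
$$\frac d{dt}\int E\Big(\frac{N^2}2+\frac{V^3}4\Big)\le-\int E\,(N-V)^2(N+V)+Ce^{-4t}.$$

For both choices of $\mu$ we get $\int e^{2\mu x\cdot e}N^2\le Ce^{4t}$, uniformly in $e$. Hölder continuity then gives $c_+\le2/\mu$. Together with Section 3 and Lemma 3, this proves parts 1–3.

### 4.2. Dense matrix in one dimension

**Lemma 5.** If $d=1$ and $e^2\varepsilon<\delta<1$, then
$$c_+\le2\sqrt\delta+\sqrt{\frac\kappa{\ln(\delta/\varepsilon)-2}} .$$

*Proof.* The function $R=1/D$ is decreasing and convex, with $R'=-\kappa R(R-1)$. Define $u_1$ by $D(u_1)=\delta$, and put
$$r=(R-R(u_1))_+,\qquad I(u)=\int_0^ur,\qquad I_1=I(u_1),\qquad s=I_1^{-1/2}.$$
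We have $\kappa\int_0^{u_1}(R-1)=\ln(\delta/\varepsilon)$ and $R(u)-1\le1/(\kappa u)$. Hence $\kappa I_1\ge\ln(\delta/\varepsilon)-1>1$.

For $0\le q\le u_1$ and $u\ge0$, let $\bar u=\min(u,u_1)$ and
$$Z(q,u)=I(\bar u)+\int_0^{\bar u}R+R(u)(q-\bar u).$$
Convexity and monotonicity of $R$ give
$$Z_q=R(u),\qquad Z_u=r(u)+R'(u)(q-\bar u)\le r(q),$$
$$Z\ge R(u)q,\qquad Z\ge\int_0^qR\ge\max(I(q),q/\delta).$$

For $u<u_1$, put $b=\kappa r(u)(u_1-u)$. From $r'\le-\kappa r^2$ we get $\kappa(I_1-I(u))\le\ln(1+b)$. Therefore
$$\kappa\,(2I_1-Z(u_1,u))\le2\ln(1+b)-b\le\tfrac12.$$
For $u\ge u_1$ we have $Z(u_1,u)\ge2I_1$. So in all cases
$$I(q)+I_11_{\{q=u_1\}}\le\sigma Z,\qquad\sigma:=\Big(1-\frac1{4\kappa I_1}\Big)^{-1}.\tag{12}$$

Let $Q=\int_x^\infty N$, so that $Q_t\le-aN_x+Q$. Set $q=\min(Q/s,u_1)$. By Lemma 4, for large $t$ the set $\{q<u_1\}$ is a half-line $(X(t),\infty)$ on which $M_0=\bar M$. There $aR(U)=1$. Hence $Z=Z(q,U)$ satisfies
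$$Z_t\le r(q)N-s^{-1}1_{\{x>X\}}N_x+Z .$$
We have $r(q)N=-s\,I(q)_x$. Since $N\le1$, we also have
$$-\int_X^\infty e^{\mu x}N_x\le\mu\int_{-\infty}^Xe^{\mu x}+\mu^2s\int_{\mathbb R}e^{\mu x}q\qquad(\mu>0).$$
Using $s^{-1}=sI_1$, (12) and $q\le\delta Z$, we obtain
$$\frac d{dt}\int e^{\mu x}Z\le(\mu s\sigma+\mu^2\delta+1)\int e^{\mu x}Z .$$

Take $\mu=\delta^{-1/2}$. Since $q$ is monotone in $x$, it follows that $Q(ct,t)\to0$ for every $c>s\sigma+2\sqrt\delta$. By Hölder continuity, $N\to0$ uniformly on $x\ge ct$. The left half-line is treated by reflection. Finally, $(s\sigma)^2\le\kappa/(\kappa I_1-\frac12)$. ∎

Take $\delta=|\ln\varepsilon|^{-2}$ and compare with (10), where $k\sim|\ln\varepsilon|/\kappa$. This gives the asymptotics in part 4.

For the constant $C_0$, put $\Lambda=\ln(D(1)/\varepsilon)$, so that $k=1+\Lambda/\kappa$. There are three cases.

- If $\Lambda\le\kappa$, then $c^*\ge8^{-1/2}$ and $c_+\le2$.
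- If $\kappa<\Lambda\le8$, then $\kappa\bar M\le9\bar M(1-e^{-\kappa})\le9e^8\varepsilon$. Part 1 gives $c_+\le C\sqrt\varepsilon\le Cc^*$.
- If $\Lambda>\max(8,\kappa)$, then $D(1)\le\varepsilon+\kappa$ implies $D(1)\le2\kappa$. Lemma 5 with $\delta=D(1)e^{-\Lambda/2}\le\kappa/\Lambda$ gives $c_+\le4\sqrt{\kappa/\Lambda}\le8\sqrt2\,c^*$.

Theorem B is proved. ∎

## 5. Stability of pushed waves: proof of Theorem C

Write $c=c^*$. Since $2\sqrt\varepsilon<c\le2$, we have $\bar M>0$.

**Step 1: the wave has a steep tail.** Consider $c'$-profiles with $c'\uparrow c$. They all have $j_0>0$. By (6), there is a fixed $n_0>0$ such that $4\hat D<c'^2$ on $[0,n_0]$. Then $j>c'n/2$ on $[0,n_0]$, because at a first contact (4) would give $j'>c'/2$.

By (5) and (6), a subsequence converges to a $c$-profile. By Lemmas 1 and 2 this is the wave. So $y=j/n\in[c/2,c]$ for small $n$, and
$$\frac{dy}{d\ln n}=c-y-\frac{\hat D(1-n)}y .$$
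As $n\to0$, the right side converges uniformly to $c-y-\varepsilon/y$. Its only zero in $[c/2,c]$ is $\varepsilon\mu_+$. Therefore $y\to\varepsilon\mu_+$, that is, $-\phi'/\phi\to\mu_+$ at $+\infty$.

Thus $\|\Phi'\|_1<\infty$, and cutting off the tail of $\Phi$ far to the right is a small perturbation in $\|\cdot\|_1$.

**Step 2: a positive adjoint solution.** Solve (9) along the wave on $(0,n_1]$, as in Lemma 2. We have $z\ge0$ and $(\alpha-\gamma)'=(1-\hat D)\alpha'\le0$, so $\hat D\alpha\le\gamma\le\alpha$. Normalise by $w(\frac12)=1$ and let $n_1\to1$ along a subsequence.

From now on regard $w$, $z$, $j$ and $D=1-\mathcal M$ as functions of $\xi$, with primes denoting $\xi$-derivatives (except in $f'$). Put $b=\kappa\mathcal M|\phi'|$. Then (9) becomes
$$jw'=wf(\phi)+z\phi,\qquad cz'=bw'.\tag{13}$$
Differentiating the first identity and using the wave equations gives
$$(Dw')'-cw'+f'(\phi)w+z=0.\tag{14}$$

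By (5) and $j\le cn$, the ratio $w'/w=(f/j)\,\gamma/(D\alpha)$ lies between two positive constants. Also $0\le z\le Cw$. Hence $w,w',z$ decay exponentially at $-\infty$. At $+\infty$, l'Hôpital's rule in (9) gives $\gamma/\alpha\to\varepsilon$. So $w'/w\to1/(\varepsilon\mu_+)=\mu_-$.

**Step 3: reduction to eigenvalues.** The linearisation at $\Phi$, acting on $W=(n,v)\in H^2_\omega\times H^1_\omega$, is
$$\mathcal LW=\big((Dn'-\phi'v)'+cn'+f'(\phi)n,\ \ cv'-\kappa\phi v-\kappa\mathcal Mn\big).$$
Use the equivalent squared norm $\langle W,W\rangle=\int\omega^2(n^2+gv^2)$, with a positive weight $g$ chosen below. With $\chi=\omega'/\omega$,
$$\begin{aligned}\langle\mathcal LW,W\rangle={}&-\int D|(\omega n)'|^2+\int(D\chi^2-c\chi+f'(\phi))\,\omega^2n^2+\int(\omega^2n)'\phi'v\\&-\int g\omega^2\Big[\Big(c\chi+\kappa\phi+\frac{cg'}{2g}\Big)v^2+\kappa\mathcal Mnv\Big].\end{aligned}$$

For some $\nu>0$ we have $c\chi+\kappa\phi\ge4\nu$ everywhere, and $D\chi^2-c\chi+f'(\phi)\le-4\nu$ for large $|\xi|$. The two cross terms are bounded by the integral of
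$$\tfrac\varepsilon2|(\omega n)'|^2+(\nu+C_1g\mathcal M^2)\,\omega^2n^2+(\nu g+C_1\phi'^2)\,\omega^2v^2,$$
where $C_1$ does not depend on $g$.

Let $g$ decrease slowly, far to the right, from a large constant to a small one. We can arrange that $c|g'|\le2\nu g$ and $C_1\phi'^2\le\nu g$ everywhere, and that $C_1g\mathcal M^2\le\nu$ for large $|\xi|$. Then for some $A$,
$$\langle\mathcal LW,W\rangle\le-\frac\varepsilon2\int|(\omega n)'|^2-\nu\langle W,W\rangle+C\int_{-A}^An^2 .$$

By Rellich's theorem, $\mathcal L-K+\nu/2$ is dissipative for some finite-rank operator $K$. For large $\lambda$, the operator $\lambda-\mathcal L$ is onto: solve the second equation for $v$, and apply Lax–Milgram to the first. So $\mathcal L$ is a compact perturbation of the generator of an exponentially decaying semigroup.

It follows that $e^{t\mathcal L}$ is quasi-compact [12, §V.3]. Its generator's spectrum in $\operatorname{Re}\lambda\ge0$ consists of finitely many eigenvalues of finite multiplicity, and $e^{t\mathcal L}$ decays exponentially on the complementary spectral subspace.

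**Step 4: the only such eigenvalue is a simple zero.** Let $\mathcal L(n,v)=\lambda(n,v)$ with $\operatorname{Re}\lambda\ge0$. Put $q=\int_\xi^\infty n$ and $u=-v/(\kappa\mathcal M)$. Then
$$\lambda q=A_1:=Dq''+cq'+bu-\int_\xi^\infty f'(\phi)q',\qquad\lambda u=A_2:=cu'-q'.$$
At $+\infty$, the functions $q,q',q'',u,u'$ are $O(e^{-\beta\xi})$. At $-\infty$ they grow at most linearly, since $u=c^{-1}\int_\xi^\infty e^{-\lambda(s-\xi)/c}n\,ds$.

By (13) and (14), any pair $(q,u)$ for which the boundary terms vanish satisfies
$$\int(w'A_1+zA_2)=0.\tag{15}$$

Write $q=\phi\theta$ and $u=\phi\zeta/c$. Then
$$A_1=D\phi\theta''+(c\phi-2j)\theta'+\frac{b\phi}c(\zeta-\theta)+2\int_\xi^\infty|\phi'(s)|\phi(s)\,(\theta(s)-\theta(\xi))\,ds,$$
$$A_2=(\phi(\zeta-\theta))'.$$

Apply (15) with $(\theta,\zeta)$ replaced by $(|\theta|^2/2,|\zeta|^2/2)$. The boundary terms vanish by Steps 1 and 2, because $2\beta>\mu_-+\mu_+$. Subtract this identity from $\operatorname{Re}\int(w'\bar\theta A_1+z\bar\zeta A_2)$. The nonlocal term contributes a nonpositive amount. With $y=\zeta-\theta$ we obtain
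$$\operatorname{Re}\lambda\int\phi\Big(w'|\theta|^2+\frac zc|\zeta|^2\Big)\le-\int\Big[D\phi w'|\theta'|^2+z\phi\operatorname{Re}(\bar y\theta')+\frac{z|\phi'|}2|y|^2+\frac{b\phi w'}{2c}|y|^2\Big].$$

The first identity in (13) gives $z\phi\le D|\phi'|w'$. Therefore
$$z\phi|y||\theta'|\le\tfrac12z|\phi'||y|^2+\tfrac12D\phi w'|\theta'|^2 .$$
This forces $\theta'=0$ and $y=0$. So the eigenfunction is a multiple of $\Phi'$, and $\lambda=0$.

A solution of $\mathcal LW=\Phi'$ would have $(A_1,A_2)=-(\phi,\phi/c)$, contradicting (15). Hence $0$ is algebraically simple.

**Step 5: nonlinear stability.** The usual contraction argument gives local solutions with $W\in C_tH^1_\omega$ and $n\in L^2_tH^2_\omega$. They continue while $\|W\|_1$ is small.

Let $W\mapsto\pi(W)\Phi'$ be the spectral projection at $0$. By the implicit function theorem, write
$$(N,M)=(\Phi+W)(x-ct-s(t),t),\qquad \pi(W)=0.$$
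Then
$$W_t=\mathcal LW+\dot s(\Phi'+W')+B,\qquad B=(-(vn')'-n^2,\ -\kappa nv).$$
Put $\Delta=\|W\|_1+\|n''\|$. Then $\|B\|\le C\|W\|_1\Delta$, and applying $\pi$ gives the same bound for $|\dot s|$.

By Steps 3 and 4, $P(W)=\int_0^\infty\|e^{t\mathcal L}W\|^2dt$ is a bounded quadratic form on $\ker\pi$. The definition of $P$ and integration by parts give, up to errors $O(\|W\|_1\Delta^2)$,
$$\frac{dP}{dt}\le-\|W\|^2,\qquad\frac d{dt}\|W\|^2\le C\|W\|^2,$$
$$\frac d{dt}\|n'\|^2\le-\varepsilon\|n''\|^2+C\|W\|_1^2,\qquad\frac d{dt}\|v'\|^2\le-\nu\|v'\|^2+C(\|W\|^2+\|n'\|^2).$$
We also have $\|n'\|^2\le C\|n\|(\|n\|+\|n''\|)$.

For $K_2\gg K_1\gg1$, the quantity
$$\mathcal E=\|W\|^2+\|n'\|^2+K_1\|v'\|^2+K_2P$$
is equivalent to $\|W\|_1^2$. By the estimates above, $\dot{\mathcal E}\le-(\nu_1-C\|W\|_1)\Delta^2$ for some $\nu_1>0$.

For small data, $\mathcal E$ therefore decays exponentially. Moreover $\int_t^\infty|\dot s|\le C\int_t^\infty\Delta^2\le C\mathcal E(t)$, so $s(t)$ converges exponentially to some $x_\infty$. ∎

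## 6. No invasion at full density: proof of Theorem D

Let $Q(x,t)=e^{-\lambda t}\int_x^\infty N$. This function is continuous, nonincreasing in $x$, and zero at $t=0$. For almost every $x$ it is absolutely continuous in $t$, with $Q_t\le|J|$.

Suppose $B=Q(\ell,T)>0$. For $0<b\le B$ and $0<x<\ell$, let $\tau_b(x)\le T$ be the first time at which $Q(x,\cdot)=b$. Put $U_b(x)=U(x,\tau_b(x))$.

For each $t$, the set $\{x:\tau_b(x)>t\}$ is an interval on which $Q(\cdot,t)<b$. It therefore carries mass at most $e^{\lambda T}b$. By Fubini's theorem,
$$\int_0^\ell U_b\le Te^{\lambda T}b.$$
So $U_b\le Kb$ on a set of measure at least $\ell/2$, where $K=2Te^{\lambda T}/\ell$.

Since $aN\le(\varepsilon+\kappa U)U_t$, the Cauchy–Schwarz inequality gives
$$\frac{b^2}4\le\Big(\int_{\tau_{b/2}}^{\tau_b}|J|\,dt\Big)^2\le\Big(\varepsilon U_b+\frac\kappa2U_b^2\Big)\int_{\tau_{b/2}}^{\tau_b}\frac{J^2}{aN}\,dt .$$
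Consequently, whenever $b\ge\varepsilon$,
$$\int_0^\ell\int_{\tau_{b/2}}^{\tau_b}\frac{J^2}{aN}\,dt\,dx\ \ge\ s_0:=\frac\ell{8K+4\kappa K^2}.$$

These regions are disjoint for $b=B,B/2,B/4,\dots$. So at most $S/s_0$ of these values of $b$ are at least $\varepsilon$. Hence $B\le2^{S/s_0}\varepsilon$, which is a contradiction when $\varepsilon=0$. This proves Theorem D. ∎

The dissipation hypothesis holds uniformly for the nondegenerate problem. For solutions of (1) with $d=1$ and $\bar M<1$, the entropy inequality for $\int N\ln N$ gives
$$\int_0^T\!\!\int\frac{aN_x^2}N\le\int\sqrt{N(\cdot,T)}+\int_0^T\!\!\int N .$$
By (11) with $\mu=1$, the right side is bounded independently of $\bar M$. So if $N_0$ is fixed and $(N_0,M_0)=(0,\bar M)$ on $x>0$, the tumour mass beyond any $\ell>0$ at any fixed time is $O(1-\bar M)$.

## References

1. C. Colson, F. Sánchez-Garduño, H. M. Byrne, P. K. Maini, T. Lorenzi, *Travelling-wave analysis of a model of tumour invasion with degenerate, cross-dependent diffusion*, Proc. R. Soc. A 477 (2021), 20210593.
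2. T. Gallay, C. Mascia, *Propagation fronts in a simplified model of tumor growth with degenerate cross-dependent self-diffusivity*, arXiv:2103.07775.
3. B. Swartwood, *Stability analysis of traveling wave fronts in a model for tumor growth*, Nonlinear Anal. Real World Appl.
4. X. Cao, Q. Griette, X. Li, Y. Wang, *Propagation dynamics of an acid-mediated invasion model with degenerate tumor diffusion*, arXiv:2607.13944.
5. R. M. Crossley, C. Falcó, R. E. Baker, *An optimal control approach to nonlinear wave speed selection in reaction–diffusion equations*, arXiv:2603.17601.
6. M. El-Hachem, S. W. McCue, M. J. Simpson, *Travelling wave analysis of cellular invasion into surrounding tissues*, arXiv:2105.04730.
7. Y. Chen, M. C. Dallaston, *Wavespeed selection and interstitial gap formation in an acid-mediated cancer invasion model*, arXiv:2411.12232.
8. M. C. Dallaston, *Self-similar smoothing of a discontinuity by degenerate cross-diffusion*, arXiv:2606.15228.
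9. R. D. Benguria, M. C. Depassier, *Variational characterization of the speed of propagation of fronts for the nonlinear diffusion equation*, Comm. Math. Phys. 175 (1996), 221–227.
10. P. Constantin, A. Kiselev, A. Oberman, L. Ryzhik, *Bulk burning rate in passive–reactive diffusion*, Arch. Ration. Mech. Anal. 154 (2000), 53–91.
11. D. G. Aronson, *Bounds for the fundamental solution of a parabolic equation*, Bull. Amer. Math. Soc. 73 (1967), 890–896.
12. K.-J. Engel, R. Nagel, *One-Parameter Semigroups for Linear Evolution Equations*, Springer, 2000.
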